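\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\AF}{\mathrm{AF}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Adapted Topologies, Higher Rank Signatures and Ordinary Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

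\begin{document}
\maketitle

\begin{abstract}
Bonnier, Liu and Oberhauser showed that higher rank expected signatures induce the adapted topologies of Hoover and Keisler. We give a short proof of their theorem, for every rank, every separable Banach space, and both the classical and the robust signature. It rests on one identity: for a path with $n$ time steps, the $m$-th power of a linear functional of the path is a linear functional of level $mn$ of its signature. This reduces the theorem to the fact that a bounded real random variable is determined by its moments. No uniqueness theorem for signatures, shuffle product or Stone--Weierstrass theorem on path space is needed.
\end{abstract}

\section{Introduction}

Two bounded real random variables have the same law as soon as
\begin{equation}\label{eq:moments}
\EE[Z^m]=\EE[\tilde Z^m]\qquad\text{for all }m\ge1,
\end{equation}
because polynomials approximate continuous functions on an interval. For an adapted process one wants a similar list of numbers. That list has to describe more than the law, as the following standard example shows.

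\begin{example}
Let $\sigma$ be a fair random sign and give $(X_0,X_1,X_2)=(0,\varepsilon\sigma,\sigma)$ its natural filtration. The law depends continuously on $\varepsilon$. Yet $\EE\big[\EE[X_2|\cF_1]^2\big]$ equals $1$ for $\varepsilon\neq0$ and $0$ for $\varepsilon=0$.
\end{example}

\subsection{Adapted Topologies}

Aldous \cite{Ald} proposed to compare processes through their prediction processes $\PP(X\in\cdot\,|\cF_t)$. Repeating this construction $r$ times gives a topology $\hat\tau_r$. Hoover and Keisler \cite{HK} test a process against functionals with $r$ nested conditional expectations, which gives a topology $\tau_r$. Bonnier, Liu and Oberhauser \cite{BLO} iterated the expected signature to construct a map $\Phi_r$ into a Banach space. Their main result \cite[Theorems 2 and 4]{BLO} is that $\Phi_r$ induces both topologies, globally for a compact state space and locally in general.

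Their proof treats the signature as a universal feature map. Coordinates of the signature separate paths by Chen's uniqueness theorem \cite{Chen}, and they span an algebra by the shuffle identity. Following Chevyrev and Oberhauser \cite{CO}, this algebra is dense in the strict topology by a theorem of Giles \cite{Giles}, and so it separates measures by duality. A further argument, which approximates indicators of Borel sets and passes through joint laws of prediction processes, relates $\tau_r$ to $\hat\tau_r$.

Horvath, Lemercier, Liu, Lyons and Salvi \cite{HLLLS} give a shorter account for compact subsets of $\R^d$, also in the framework of universal feature maps. Pammer \cite{Pam} simplifies the comparison of adapted topologies by a compactness argument. Building on the Prokhorov-type theorem of Bartl, Beiglb\"ock and Pammer \cite{BBP}, he obtains a global statement on $\R^d$. Adapted functionals and prediction processes are compared in \cite[Section 4]{BBP} and, in continuous time, in \cite{BPSZ}.

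\subsection{Contribution}

We prove the theorem of \cite{BLO} in full (Theorem~\ref{thm:main}) by reducing it to \eqref{eq:moments}. Let $x$ be a path with $n$ time steps and increments $\Delta x$. We show that for every continuous linear functional $f$ and every $m\ge1$ there is another one, $\ell$, such that
\begin{equation}\label{eq:key}
f(\Delta x)^m=\ell\big(S_{mn}(x)\big)\qquad\text{for all }x,
\end{equation}
where $S_N$ denotes level $N$ of the signature. The proof uses only calculus and Lagrange interpolation.

\begin{description}
\item[One identity replaces the feature map theory.] By \eqref{eq:key}, the expected signature contains the moments of every linear functional of the path. Then \eqref{eq:moments} and the Cram\'er--Wold theorem give the law. This takes the place of the uniqueness theorem, the shuffle algebra, the density theorem and the duality argument.
\item[The robust signature needs no extra work.] Robustification multiplies level $N$ by $\lambda^N$. Since \eqref{eq:key} involves a single level, it just replaces $\Delta x$ by $\lambda^n\Delta x$, and the time coordinate tells us what to divide by.
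\end{description}

The induction on the rank and the final compactness step are those of \cite{BLO}; see also \cite{Pam}. Section~\ref{sec:top} is a condensed form of ideas from \cite{BLO,BBP,BPSZ}, and Lemma~\ref{lem:cyl} is a special case of a result of Blount and Kouritzin \cite{BK}. We prove both so that nothing is imported from these papers.

The closest precedent for our use of moments is due to Hager and Pelizzari \cite{HP}. They write the unnormalized expected signature of a time-augmented process in $\R^d$ in terms of integrals of mixed moments over simplices, and deduce that it characterizes the law under moment determinacy. Recovering a path from its signature with polynomials in time is also a known device; see for instance \cite{BHS}. Combined with the shuffle identity, it offers a second route to \eqref{eq:key}. What we add is the direct proof of the single-level identity, and the observation that it suffices for all ranks and all normalizations.

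\subsection{Outline and Notation}

Section~\ref{sec:top} shows that $\tau_r=\hat\tau_r$. Section~\ref{sec:sig} proves \eqref{eq:key} and deduces that expected signatures of every rank are continuous and injective. Section~\ref{sec:main} states and proves the theorem, and ends with a discussion of localization that the proof does not depend on.

\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$I=\{0,\dots,T\}$, $n=T+1$ & the time set and its size\\
$V$, $U$ & a separable Banach space and a Borel subset of it\\
$\cS(U)$ & adapted processes $\bX=(\Omega,\PP,(\cF_t)_{t\in I},X)$ with values in $U$\\
$\Prob(E)$ & Borel probability measures on $E$, with the weak topology\\
$\mu(g)$ & the integral $\int g\,d\mu$\\
$E_0=U$, $E_{r+1}=\Prob(E_r^I)$ & probability measures of higher rank\\
$B^*$ & the continuous dual of a Banach space $B$\\
\bottomrule
\end{tabular}
\end{center}

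Call a space \emph{Lusin} if it is homeomorphic to a Borel subset of a Polish space. On such a space regular conditional distributions exist, and probability measures are inner regular with respect to compact sets. Every $E_r$ is Lusin, and it is compact if $U$ is. For these textbook facts see \cite[Chapter 7]{BS}. We also use the following two.
\begin{itemize}
\item \emph{Skorokhod.} A weakly convergent sequence of laws on a separable metric space can be realized by almost surely convergent random variables.
\item \emph{Cram\'er--Wold.} The law of a random element of a separable Banach space is determined by the laws of its continuous linear functionals.
\end{itemize}

\section{The Topologies $\tau_r$ and $\hat\tau_r$}\label{sec:top}

\subsection{Adapted Functionals and Prediction Processes}

\begin{definition}
The class $\AF_0$ consists of the maps $\bX\mapsto g(X)$ with $g\in C_b(U^I)$. The class $\AF_{r+1}$ consists of the maps
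\[
\bX\mapsto\varphi\big(\EE[f_1(\bX)|\cF_{t_1}],\dots,\EE[f_k(\bX)|\cF_{t_k}]\big),
\qquad f_i\in\AF_r,\ t_i\in I,\ \varphi\in C_b(\R^k).
\]
The \emph{adapted topology} $\tau_r$ on $\cS(U)$ is generated by the maps $\bX\mapsto\EE[f(\bX)]$, $f\in\AF_r$.
\end{definition}

These are the adapted functionals of rank at most $r$ of \cite{HK,BLO}. The definition there also allows arguments of $\varphi$ that are not conditioned, but this adds nothing because $f(\bX)=\EE[f(\bX)|\cF_T]$.

\begin{definition}
The \emph{prediction processes} of $\bX$ are $\hat X^0=X$ and $\hat X^{r+1}_t=\PP(\hat X^r\in\cdot\,|\cF_t)$, so that $\hat X^r$ is a random element of $E_r^I$. The \emph{extended weak topology} $\hat\tau_r$ is the initial topology of
\[
L_r:\cS(U)\to E_{r+1},\qquad L_r(\bX)=\Law(\hat X^r).
\]
\end{definition}

\subsection{Equality of the Two Topologies}

\begin{lemma}\label{lem:cyl}
Let $E$ be a separable metrizable space whose topology is generated by a family $H$ of real functions. Let $C$ be the set of functions $\varphi(h_1,\dots,h_k)$ with $h_i\in H$ and $\varphi\in C_b(\R^k)$. Then the maps $\mu\mapsto\mu(g)$, $g\in C$, generate the topology of $\Prob(E)$.
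\end{lemma}

\begin{proof}
Let $0\le f\in C_b(E)$, and let $c>0$ be rational. If $f(x)>c$, there are $h=(h_1,\dots,h_k)$ and an open $O\subset\R^k$ with $x\in h^{-1}(O)\subset\{f>c\}$. Composing $h$ with a bump function supported in $O$ gives $g\in C$ with $0\le g\le f$ and $g=c$ near $x$. By the Lindel\"of property, countably many of these neighbourhoods cover $\{f>c\}$.

Collect the resulting functions over all $c$ and take running maxima. This gives a sequence in $C$ that increases to $f$. Hence $\mu\mapsto\mu(f)$ is lower semicontinuous in the topology generated by $C$. The same holds for $\|f\|_\infty-f$, so $\mu\mapsto\mu(f)$ is continuous.
\end{proof}

\begin{proposition}\label{prop:tau}
We have $\tau_r=\hat\tau_r$. Moreover, $\EE[f(\bX)]=\EE[f(\bY)]$ for all $f\in\AF_r$ if and only if $L_r(\bX)=L_r(\bY)$.
\end{proposition}

\begin{proof}
Put $\cA_0=C_b(U^I)$, and let $\cA_{r+1}\subset C_b(E_{r+1}^I)$ consist of the functions
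\[
x\mapsto\varphi\big(x_{t_1}(g_1),\dots,x_{t_k}(g_k)\big),\qquad g_i\in\cA_r,\ t_i\in I,\ \varphi\in C_b(\R^k).
\]
Since $\hat X^{r+1}_t(g)=\EE[g(\hat X^r)|\cF_t]$, induction shows that $\AF_r$ consists exactly of the maps $\bX\mapsto g(\hat X^r)$ with $g\in\cA_r$. The expectation of such a functional is $L_r(\bX)(g)$.

Both claims therefore follow if the maps $\mu\mapsto\mu(g)$, $g\in\cA_r$, generate the (Hausdorff) topology of $E_{r+1}$. For $r=0$ this is the definition. If it holds for $r$, then the maps $x\mapsto x_t(g)$ generate the topology of $E_{r+1}^I$, and Lemma~\ref{lem:cyl} gives it for $r+1$.
\end{proof}

\begin{remark}
No compactness was used, so the strict inclusion $\tau_r\subsetneq\hat\tau_r$ suggested in \cite{BLO} for non-compact $U$ does not occur. The common topology is pseudometrizable, so it can equally be specified by its convergent sequences, as is done there.
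\end{remark}

\section{Expected Signatures of Rank $r$ as Moments}\label{sec:sig}

\subsection{Classical and Robust Signatures}

Let $B$ be a separable Banach space, let $W=\R\oplus B$, and let $e\in W^*$ be the first (time) coordinate. We complete the powers $W^{\otimes N}$ in tensor norms for which $\|a\otimes b\|\le\|a\|\|b\|$ and all products $w_1\otimes\dots\otimes w_N$ with $w_i\in W^*$ are continuous.\footnote{The projective, injective and Hilbert tensor norms all qualify. The second requirement is the usual convention. It is implicit in \cite{BLO}, where linear functionals of the signature are multiplied.} Let $\bT(B)$ be the $\ell^1$-sum of these spaces over $N\ge0$. The $\ell^2$-sum works equally well.

For $x\in B^I$ put $\Delta_tx=(1,x_t-x_{t-1})$ with $x_{-1}=0$, and write $\Delta x=(\Delta_tx)_{t\in I}\in W^I$. The \emph{signature} of $x$ is
\[
S(x)=\exp(\Delta_0x)\cdots\exp(\Delta_Tx)\in\bT(B).
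\]
Let $z(s)=\Delta_{\lfloor s\rfloor}x$ for $0\le s<n$. Level $N$ of $S(x)$ is
\begin{equation}\label{eq:simplex}
S_N(x)=\int_{0<u_1<\dots<u_N<n}z(u_1)\otimes\dots\otimes z(u_N)\,du .
\end{equation}
Indeed, the tuples with $k_t$ points in $[t,t+1)$ for each $t$ contribute $\bigotimes_t(\Delta_tx)^{\otimes k_t}/k_t!$. In particular $\|S_N(x)\|\le(\sum_t\|\Delta_tx\|)^N/N!$, so $S$ is continuous.

\begin{definition}
A \emph{normalized signature} on $D\subset B$ is a bounded continuous map $R:D^I\to\bT(B)$ whose levels have the form
\[
R_N(x)=\lambda(x)^NS_N(x),\qquad\lambda(x)>0 .
\]
\end{definition}

The function $\lambda=e(R_1)/n$ is automatically continuous. The robust signatures of \cite{CO,BLO} are normalized signatures on $B$, and so is the one given by $\lambda(x)=1/\sum_t\|\Delta_tx\|$. The classical signature, with $\lambda=1$, is a normalized signature on every compact $D$.

\subsection{Powers of Linear Functionals}

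\begin{lemma}\label{lem:key}
For every $f\in(W^I)^*$ and $m\ge1$ there is $\ell\in(W^{\otimes mn})^*$ such that $f(\Delta x)^m=\ell(S_{mn}(x))$ for all $x\in B^I$.
\end{lemma}

\begin{proof}
Put $K=m(n-1)$. We first show that for $w_1,\dots,w_m\in W^*$ and every polynomial $q$ of degree at most $K$, the integral
\begin{equation}\label{eq:weighted}
\int_{0<s_1<\dots<s_m<n}q(s_1,\dots,s_m)\,w_1(z(s_1))\cdots w_m(z(s_m))\,ds
\end{equation}
is a continuous linear functional of $S_{mn}(x)$. Let $k_0+\dots+k_m=K$ and apply
\[
e^{\otimes k_0}\otimes w_1\otimes e^{\otimes k_1}\otimes\dots\otimes w_m\otimes e^{\otimes k_m}
\]
to \eqref{eq:simplex} with $N=mn$. Since $e(z)=1$, the variables paired with $e$ integrate out. What remains is \eqref{eq:weighted} with
\[
q=\prod_{i=0}^m\frac{(s_{i+1}-s_i)^{k_i}}{k_i!},\qquad s_0=0,\quad s_{m+1}=n .
\]
The gaps $s_{i+1}-s_i$ sum to $n$, so each of $1,s_1,\dots,s_m$ is a linear combination of them. Products of $K$ gaps therefore span all polynomials of degree at most $K$, which proves the claim.

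Now write $f(\Delta x)=\sum_tf_t(\Delta_tx)$ with $f_t\in W^*$. Let $p_t$ be the derivative of the polynomial of degree at most $n$ that takes the value $1_{\{j>t\}}$ at $j=0,\dots,n$. Then $\deg p_t\le n-1$ and $\int_j^{j+1}p_t=1_{\{j=t\}}$ for $j\in I$. With $h(s)=\sum_tp_t(s)f_t(z(s))$ we get $f(\Delta x)=\int_0^nh(s)\,ds$. By symmetry,
\[
f(\Delta x)^m=m!\int_{0<s_1<\dots<s_m<n}h(s_1)\cdots h(s_m)\,ds .
\]
This is a finite sum of integrals \eqref{eq:weighted} with $q=m!\,p_{t_1}(s_1)\cdots p_{t_m}(s_m)$, and $\deg q\le K$.
\end{proof}

\begin{example}
Take $n=2$, $m=1$ and $w\in W^*$, and write $a=w(\Delta_0x)$, $b=w(\Delta_1x)$. On $S_2(x)$ the functionals $w\otimes e$ and $e\otimes w$ take the values $(3a+b)/2$ and $(a+3b)/2$. Hence $a=\frac14(3\,w\otimes e-e\otimes w)(S_2(x))$.
\end{example}

\subsection{Expected Signatures of Higher Rank}

\begin{proposition}\label{prop:step}
Let $E$ be a Lusin space, $j:E\to B$ a continuous injection, and $R$ a normalized signature on $j(E)$. Then
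\[
\Prob(E^I)\to\bT(B),\qquad\mu\mapsto\int R(j\circ x)\,\mu(dx)
\]
is a continuous injection.
\end{proposition}

\begin{proof}
The integrand is bounded and continuous. Continuity in norm thus follows from Skorokhod's theorem and dominated convergence.

For injectivity, let $X$ have law $\mu$, and put $Y=j\circ X$ and $\xi=\lambda(Y)^n\Delta Y\in W^I$. Multiplying the identity of Lemma~\ref{lem:key} by $\lambda(Y)^{mn}$ gives
\begin{equation}\label{eq:robust}
f(\xi)^m=\ell\big(R_{mn}(Y)\big).
\end{equation}
The case $m=1$ shows that $f(\xi)$ is bounded. Taking expectations shows that $\EE[R(Y)]$ determines all moments of $f(\xi)$, and hence its law. By Cram\'er--Wold, it determines the law of $\xi$.

Since $e(\xi_0)=\lambda(Y)^n>0$, we have $\Delta Y=\xi/e(\xi_0)$, so the law of $Y$ is determined too. Finally, a compact set $F\subset E^I$ has a compact image $j(F)\subset B^I$, and $\mu(F)=\PP(Y\in j(F))$. By inner regularity this determines $\mu$.
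\end{proof}

\begin{definition}
Put $\bT^0=V$ and $\bT^{r+1}=\bT(\bT^r)$. Let $\bar S_0:E_0\to\bT^0$ be the inclusion. The \emph{expected signature of rank $r+1$} is
\[
\bar S_{r+1}:E_{r+1}\to\bT^{r+1},\qquad\bar S_{r+1}(\mu)=\int R(\bar S_r\circ x)\,\mu(dx),
\]
where at each rank $R$ is a fixed normalized signature on $\bar S_r(E_r)$.
\end{definition}

\begin{corollary}\label{cor:inj}
Every $\bar S_r$ is a continuous injection. If $U$ is compact, the classical signature may be used at every rank.
\end{corollary}

\begin{proof}
Induct on $r$, using Proposition~\ref{prop:step} with $j=\bar S_r$. If $U$ is compact, so is $\bar S_r(E_r)$.
\end{proof}

In \cite[Appendix B]{BLO}, level $0$ is deleted before passing to the next rank. That level is constantly $1$, so $j$ remains a continuous injection and the same proof applies.

\section{Adapted Topologies from Higher Rank Signatures}\label{sec:main}

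\begin{definition}
For $\bX,\bY\in\cS(U)$ put $\Phi_r(\bX)=\bar S_{r+1}(\Law(\hat X^r))$ and $d_r(\bX,\bY)=\|\Phi_r(\bX)-\Phi_r(\bY)\|$.
\end{definition}

\begin{theorem}[{\cite[Theorems 2 and 4]{BLO}}]\label{thm:main}
Let $V$ be a separable Banach space, $U\subset V$ a Borel set (for instance $U=V$), and $r\ge0$. Consider the following four topologies on $\cS(U)$: $\tau_r$, $\hat\tau_r$, the initial topology of $\Phi_r$, and the topology of $d_r$.
\begin{enumerate}
\item The map $\Phi_r$ is $\tau_r$-continuous, and $\Phi_r(\bX)=\Phi_r(\bY)$ if and only if $\EE[f(\bX)]=\EE[f(\bY)]$ for all $f\in\AF_r$.
\item The four topologies agree locally, that is, on every set that is compact for $\tau_r$ or for $\hat\tau_r$.
\item If $U$ is compact, they agree on all of $\cS(U)$. This also holds when $\Phi_r$ is built from the classical signature.
\end{enumerate}
\end{theorem}

\begin{proof}
The last two topologies agree by the definition of $d_r$. By Proposition~\ref{prop:tau}, the first two both equal the initial topology of $L_r$. We have $\Phi_r=\bar S_{r+1}\circ L_r$, and $\bar S_{r+1}$ is a continuous injection by Corollary~\ref{cor:inj}. Together with Proposition~\ref{prop:tau}, this gives (1).

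On a compact set $F\subset E_{r+1}$, the continuous injection $\bar S_{r+1}$ is a homeomorphism onto its image. So $\Phi_r$ and $L_r$ induce the same topology on $L_r^{-1}(F)$. For (2), let $F$ be the image under $L_r$ of the given compact set. For (3), let $F=E_{r+1}$.
\end{proof}

The meaning of ``locally'' in (2) is that of \cite[Proposition 6]{BLO}. A sequence contained in a compact set converges to $\bX$ if and only if its $d_r$-distance to $\bX$ tends to $0$. To see this, add $\bX$ to the compact set.

\subsection{Localization: a Brief Discussion}

Identity \eqref{eq:robust} also shows when localization can be dropped. The next result covers every $U\subset\R^d$. It thus recovers a statement of Pammer \cite{Pam}, for any normalization and without a compactness criterion for processes.

\begin{proposition}
If the norm topology and the weak topology of $V$ agree on $U$, then the four topologies agree on all of $\cS(U)$.
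\end{proposition}

\begin{proof}
It suffices to show that the functions $w\circ\bar S_r$, $w\in(\bT^r)^*$, generate the topology of $E_r$, for then each $\bar S_r$ is a homeomorphism onto its image. For $r=0$ this is the hypothesis. Assume it for $r$, and let $\mu_\alpha$ be a net such that $\bar S_{r+1}(\mu_\alpha)\to\bar S_{r+1}(\mu)$ weakly in $\bT^{r+1}$.

View $\xi$, formed with $j=\bar S_r$, as a function on $E_r^I$. For $f_1,\dots,f_k\in(W^I)^*$, the vector $Z=(f_1(\xi),\dots,f_k(\xi))$ is bounded. By \eqref{eq:robust}, the $\mu_\alpha$-integral of every power of a linear form in $Z$ converges to its $\mu$-integral. Such powers span the polynomials, so the laws of $Z$ converge.

Any finitely many of the functions $x\mapsto w(\bar S_r(x_t))$ are obtained from such a vector $Z$ by dividing by its coordinate $e(\xi_0)>0$. Their joint laws converge by the continuous mapping theorem. These functions generate the topology of $E_r^I$, so $\mu_\alpha\to\mu$ by Lemma~\ref{lem:cyl}.
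\end{proof}

\begin{example}
In general some localization is necessary. Take $T=0$, $V=\ell^2$ with orthonormal basis $(b_i)$, Hilbert tensor norms, and $\lambda(x)=1/\max(2,\|\Delta_0x\|)$. Let $\bX^k$ be uniformly distributed on $\{b_1,\dots,b_k\}$. For fixed $N$, the tensors $(1,b_i)^{\otimes N}-(1,0)^{\otimes N}$ are orthogonal and have norm at most $2^{N/2}$. Hence
\[
d_0(\bX^k,0)\le k^{-1/2}\sum_{N\ge0}\frac{2^{-N/2}}{N!}\longrightarrow0 .
\]
However, $\|X_0^k\|=1$ for all $k$, so $\bX^k$ does not converge to $0$ in $\tau_0$.
\end{example}

\end{document}
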